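# Unitary evolution and Kasner asymptotics of quantized coset space σ-models coupled to two-dimensional gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wheeler-DeWitt equations of the isomonodromic quantization of $G/H$ σ-models coupled to dilaton gravity are shown to define a unique unitary two-time evolution on Lorentzian worldsheets. This holds for every coset of noncompact type, for poles of any order and in every unitary representation. The same argument solves the Cauchy problem of the Coset Knizhnik-Zamolodchikov system at real points, including in the principal series.

The proof rests on an elliptic operator that commutes with both Hamiltonians and decreases towards the singularity. Its limit is a quantum observable measuring the Kasner velocity. In the regular representation with at least two real poles its spectrum is an explicit bounded interval, and the velocity of every state ends in the Weyl orbit of the fundamental alcove. In the stationary signature, essential self-adjointness fails already in the Kerr sector.

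## 1 Introduction

Einstein gravity with two commuting Killing vector fields is a σ-model with target $SL(2,\mathbb R)/SO(2)$, coupled to two-dimensional gravity and a dilaton. Other gravity and supergravity theories lead to other noncompact cosets $G/H$, up to $E_{8(8)}/SO(16)$. These models are nonlinear and integrable, and they have cosmological singularities.

Korotkin and Nicolai [1] proposed to quantize their isomonodromic sectors, where a connection in the spectral parameter plane is rational. Korotkin and Samtleben [2] solved the coset constraints. For simple poles they showed that solutions of a Coset Knizhnik-Zamolodchikov (KZ) system give solutions of the two Wheeler-DeWitt equations. The Lorentzian version is set out in [3].

Neither system was solved there. The explicit states of [1] do not meet the coset constraints, and the normalizable vectors of [2] solve only the $H$-constraint. The obstacle is analytic: the representations are infinite-dimensional, and the Hamiltonians are unbounded, non-elliptic and time-dependent.

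The algebraic side of the problem, including higher poles, is now well developed [4, 5, 6]. On the analytic side, Teschner [7] read the ordinary four-point KZ equation for $SL(2,\mathbb R)$ as a Schrödinger equation and suggested treating it by scattering theory. Etingof, Frenkel and Kazhdan [8] proved self-adjointness results for the time-independent $PGL_2$ Gaudin Hamiltonians. Gaiotto and Teschner [9] pose the unitarity of related connections for complex groups as a problem. We know of no existence theorem for the equations of [2] in the principal series.

In this paper we prove existence, uniqueness and unitarity in the Lorentzian signature, for all these cosets, all pole orders and all unitary representations (Theorem 3.1).

Our second result concerns the singularity. Classically, Ringström [10] showed that generic Gowdy spacetimes have asymptotic velocity below 1 away from finitely many points, while special solutions have arbitrary velocity. Quantum velocity domination is known for the polarized, linear model [11]. In quantum cosmological billiards [12] the reflecting walls enter as a limiting approximation. Here velocity domination (Theorem 4.1) and the exact range of the velocity (Theorem 4.2) are derived from the interacting equations at finite $\hbar$, with no genericity condition on the state.

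Chapter 2 introduces the model and the elliptic operator. Chapter 3 constructs the evolution. Chapter 4 treats the singularity and the application to Einstein gravity, and Chapter 5 lists what remains open. The proof of Theorem 4.2 occupies the two appendices.

## 2 Coset model in the isomonodromic sector

### 2.1 Fundamental variables and Wheeler-DeWitt equations

Let $G$ be the identity component of a real semisimple linear algebraic group, without compact factors. Let $\eta$ be a Cartan involution, $H$ the maximal compact subgroup, and $\mathfrak g=\mathfrak h\oplus\mathfrak k$ the eigenspace decomposition. We write tr for a positive multiple of the Killing form and use the scalar product $-\mathrm{tr}(X\,\eta Y)$. Orthonormal bases $p_a$ of $\mathfrak k$ and $q_i$ of $\mathfrak h$ satisfy

$$[p_a,p_b]=\sum_i c_{abi}\,q_i,\qquad [p_a,q_i]=\sum_b c_{abi}\,p_b .\tag{2.1}$$

In the Lorentzian model the coordinates $\xi,\bar\xi$ of [2] become real null coordinates $u>v$. Put $\rho=(u-v)/2$ and $y=(u+v)/2$. For $w\notin[v,u]$ define

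$$\gamma+\gamma^{-1}=\frac{2(w-y)}{\rho},\quad|\gamma|<1,\qquad x=\frac{1+\gamma}{1-\gamma}.$$

Then

$$(u-v)\,\partial_u\gamma=\gamma x,\qquad (v-u)\,\partial_v\gamma=\gamma x^{-1}.\tag{2.2}$$

An isomonodromic sector is given by distinct points $w_1,\dots,w_n\in\mathbb C$ with pole orders $r_j$, invariant under complex conjugation. Set

$$\mathcal A=\mathbb R[w]\Big/\Big(\prod_j(w-w_j)^{r_j}\Big),\qquad \mathfrak G=\mathfrak g\otimes\mathcal A .$$

Let $\mathcal G$ be the identity component of the group of $\mathcal A$-points. It has Lie algebra $\mathfrak G$, contains $G$ as the constants, and is unimodular because $\mathfrak G$ is perfect.

Fix an open interval $I$ containing no $w_j$, and let $\mathcal T=\{(u,v)\in I^2:v<u\}$. On $\mathcal T$, the jets of $\gamma$ at the $w_j$ define an invertible element of $\mathcal A$ with spectrum in the open unit disc. This element generates $\mathcal A$, since $w=y+\rho(\gamma+\gamma^{-1})/2$.

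In the classical theory [2, §§2.2.4, 4.1], the polar coefficients of the connection $\hat A$, expanded in $w$, have no explicit time dependence. Their Dirac brackets are those of $\mathfrak G$, up to a constant which we absorb in $\hbar$. The remaining constraint is $\mathfrak h\otimes1$. On the constraint surface, $\pm\hat A(\pm1)$ has components $p_a\otimes x^{\pm1}$.

For $f\in\mathcal A$ we therefore introduce, in the enveloping algebra $U(\mathfrak G)$,

$$P[f]^2=\sum_a(p_a\otimes f)^2,\qquad Q[f]^2=\sum_i(q_i\otimes f)^2,\qquad J[f]^2=P[f]^2+Q[f]^2 .$$

All three are $H$-invariant.

**Definition 2.1.** Given a unitary representation of $\mathcal G$, let $\mathcal H$ be its space of $H$-invariant vectors and $\mathcal D\subset\mathcal H$ the dense subspace of smooth vectors. For $\hbar>0$ the **Wheeler-DeWitt equations** are

$$(u-v)\,\partial_u\psi=-i\hbar\,\mathsf H_+\psi,\qquad (v-u)\,\partial_v\psi=-i\hbar\,\mathsf H_-\psi,\qquad \mathsf H_\pm=-P[x^{\pm1}]^2 .\tag{2.3}$$

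For simple real poles $\mathcal G=G^n$, and (2.3) is the system of [2, §4.2] restricted to solutions of the $H$-constraint. The space $\mathcal H$ is nonzero, for example, for every tensor product of spherical representations.

### 2.2 The energy operator

**Definition 2.2.** The **energy** is

$$E(u,v)=-J[1]^2-2\sum_{m\ge1}J[\gamma^m]^2 .\tag{2.4}$$

Classically this is the mean of $\mathrm{tr}(\gamma\hat A)^2$ over the unit circle. The series converges in the finite-dimensional space $\mathfrak G\otimes\mathfrak G$. Its sum is definite, because the powers of $\gamma$ span $\mathcal A$. Hence $E=-\sum_kZ_k^2$ for some basis $Z_k$ of $\mathfrak G$. We call such elements **elliptic**.

**Lemma 2.1.** *On $\mathcal D$ one has*

$$[\mathsf H_+,\mathsf H_-]=0,\qquad \partial_v\frac{\mathsf H_+}{u-v}=\partial_u\frac{\mathsf H_-}{v-u},\qquad [\mathsf H_\pm,E]=0,\tag{2.5}$$

$$(u-v)\,\partial_uE=-4\sum_{l\ge1}J\Big[\frac{\gamma^l}{1-\gamma}\Big]^2,\qquad (v-u)\,\partial_vE=-4\sum_{l\ge1}J\Big[\frac{\gamma^l}{1+\gamma}\Big]^2 .\tag{2.6}$$

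The commutation relations are of Gaudin type [5, 6]. We give a direct proof.

**Proof:** With braces denoting anticommutators, put

$$T(f,f',f'')=\sum_{a,b,i}c_{abi}\,\{p_a\otimes f,\{p_b\otimes f',q_i\otimes f''\}\}.$$

The order of the three factors does not matter. Indeed, $\{A,\{B,C\}\}-\{B,\{A,C\}\}=[[A,B],C]$, and by (2.1) each resulting sum consists of brackets of an element with itself.

It follows that $T$ is antisymmetric in $f,f'$. Also $T(f,f',1)=0$ on $\mathcal D$. This operator preserves $\mathcal D$, and placing $q_i\otimes1$ outermost shows that its matrix elements in $\mathcal D$ vanish.

From $[A^2,B^2]=\{A,\{B,[A,B]\}\}$ we get

$$[P[f]^2,P[f']^2]=T(f,f',ff'),\qquad [P[f]^2,Q[f']^2]=T(f,ff',f').$$

In particular $[\mathsf H_+,\mathsf H_-]=T(x,x^{-1},1)=0$.

By (2.2), $\partial_vx=\partial_u(x^{-1})=-(x-x^{-1})/(2(u-v))$. So both sides of the second identity in (2.5) equal
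$$-\frac1{2(u-v)^2}\sum_a\{p_a\otimes x,\,p_a\otimes x^{-1}\}.$$

In $\mathcal A\otimes\mathcal A$ write $\gamma'=\gamma\otimes1$ and $\gamma''=1\otimes\gamma$, and likewise $x',x''$. Under the linear map of symmetric tensors $f\otimes f\mapsto-J[f]^2$, the energy is the image of $K=(1+\gamma'\gamma'')/(1-\gamma'\gamma'')$. One has

$$x'+x''=\frac{2(1-\gamma'\gamma'')}{(1-\gamma')(1-\gamma'')},\qquad K\,(x'+x'')=x'x''+1 .$$

The commutator $[\mathsf H_+,E]$ is the image of $K(x'+x'')$ under $f\otimes f'\mapsto T(x,f,f')$. It therefore equals $T(x,x,x)+T(x,1,1)=0$. Finally,

$$(u-v)\,\partial_uK=\frac{2\gamma'\gamma''(x'+x'')}{(1-\gamma'\gamma'')^2}=4\sum_{l\ge1}\frac{(\gamma'\gamma'')^l}{(1-\gamma')(1-\gamma'')},$$

which is the first formula in (2.6). The statements for $\mathsf H_-$ and $\partial_v$ follow by $\gamma\mapsto-\gamma$. □

## 3 Solution of the Wheeler-DeWitt equations

### 3.1 Unitary evolution

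**Theorem 3.1.** *In every unitary representation of $\mathcal G$, and for all $(u_0,v_0)\in\mathcal T$ and $\psi_0\in\mathcal D$, equations (2.3) have exactly one smooth solution $\psi:\mathcal T\to\mathcal D$ with $\psi(u_0,v_0)=\psi_0$. The maps $\psi_0\mapsto\psi(u,v)$ extend to unitary operators on $\mathcal H$. At each point of $\mathcal T$, all real linear combinations of $\mathsf H_+$ and $\mathsf H_-$ are essentially self-adjoint on $\mathcal D$.*

We use three standard facts [13]. Let $E$ be elliptic and $L=1+E$.

1. $L$ is essentially self-adjoint on the smooth vectors.
2. The smooth vectors are the intersection of the domains of the powers of its closure.
3. Every $Y\in U(\mathfrak G)$ of degree at most $2k$ satisfies $\|Y\psi\|\le C\|L^k\psi\|$.

For $H$-invariant $E$, averaging over $H$ carries these facts to $\mathcal D\subset\mathcal H$. The norms $\|\psi\|_k=\|L^k\psi\|$ define the topology of $\mathcal D$. By fact 3 they are uniformly equivalent when $E$ ranges over a compact set of elliptic elements.

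The next lemma is a time-dependent variant of Nelson's commutator argument [14].

**Lemma 3.1.** *Let $\mathsf H_1,\dots,\mathsf H_s,E$ be $H$-invariant symmetric elements of $U(\mathfrak G)$ of degree at most two, depending smoothly on a point of an open convex set in $\mathbb R^s$. Suppose that $E$ is elliptic and that, on $\mathcal D$,*
$$[\mathsf H_j,E]=0,\qquad[\partial_j+i\mathsf H_j,\partial_k+i\mathsf H_k]=0 .$$
*Then the system $\partial_j\psi=-i\mathsf H_j\psi$ has a unique smooth $\mathcal D$-valued solution for each initial value in $\mathcal D$, and the evolution is unitary.*

**Proof:** Along a smooth path the system reads $\partial_\tau\psi=-i\mathsf H(\tau)\psi$. The resolvent $(1+\varepsilon L)^{-1}$ maps $\mathcal D$ onto itself and commutes with $\mathsf H$. Thus
$$\mathsf H^\varepsilon=\mathsf H\,(1+\varepsilon L)^{-1}$$
is symmetric and commutes with $L$. In each norm $\|\cdot\|_k$ it is bounded and depends continuously on $\tau$.

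The Dyson series therefore gives a solution $\psi^\varepsilon\in\mathcal D$ of the regularized equation, and

$$\frac{d}{d\tau}\|L^k\psi^\varepsilon\|^2=2\,\mathrm{Re}\,\langle L^k\psi^\varepsilon,(\partial_\tau L^k)\psi^\varepsilon\rangle\le C_k\|L^k\psi^\varepsilon\|^2 .$$

The constants do not depend on $\varepsilon$, so all norms $\|\psi^\varepsilon\|_k$ are uniformly bounded.

Since $\mathsf H-\mathsf H^\varepsilon=\varepsilon L\mathsf H^\varepsilon$, the function $\psi^\varepsilon$ solves the original equation up to $O(\varepsilon)$. Symmetry of $\mathsf H$ then gives $\|\psi^\varepsilon-\psi^{\varepsilon'}\|=O(\varepsilon+\varepsilon')$. By $\|\phi\|_k^2\le\|\phi\|\,\|\phi\|_{2k}$, the $\psi^\varepsilon$ converge in $\mathcal D$ to a solution.

Symmetry also gives conservation of the norm, hence uniqueness. Reversing the path inverts the evolution, so it is unitary.

For a family of paths with fixed ends and parameter $\lambda$, let $\partial_\lambda+i\mathsf H'$ be the covariant derivative in the direction $\lambda$. Duhamel's formula and the bounds above make $\psi$ differentiable in $\lambda$. By flatness, $(\partial_\lambda+i\mathsf H')\psi$ solves the equation in $\tau$ with zero initial value, so it vanishes. The end value of $\psi$ is therefore independent of the path, and $\psi$ solves the whole system. Smoothness follows from the equations. □

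**Proof of Theorem 3.1:** By (2.5), Lemma 3.1 applies to (2.3). It also applies to a fixed real combination of $\mathsf H_\pm$, with $E$ fixed. There it gives a unitary group preserving $\mathcal D$, so $\mathcal D$ is a core for the generator [14, Theorem VIII.10]. □

### 3.2 First order poles and the Coset-KZ system

Let $\mathcal G=G^n$ and put
$$\Omega_{jk}=\sum_ap_a^{(j)}p_a^{(k)}-\sum_iq_i^{(j)}q_i^{(k)},\qquad \tilde\Omega_{jk}=-\sum_ap_a^{(j)}p_a^{(k)}-\sum_iq_i^{(j)}q_i^{(k)}.$$
The Coset-KZ system of [2] treats the $\gamma_j$ as independent variables:

$$\gamma_j\frac{\partial\varphi}{\partial\gamma_j}=i\hbar\,\mathsf K_j\varphi,\qquad \mathsf K_j=\sum_{k\ne j}\frac{\gamma_j+\gamma_k}{\gamma_j-\gamma_k}\Omega_{jk}-\sum_k\frac{1+\gamma_j\gamma_k}{1-\gamma_j\gamma_k}\tilde\Omega_{jk}.\tag{3.1}$$

**Corollary 3.1.** *On each component of the set of distinct nonzero $\gamma_j\in(-1,1)$, and in every unitary representation of $G^n$, system (3.1) has a unique unitary evolution on $\mathcal H$ preserving $\mathcal D$.*

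**Proof:** On $\mathcal D$ one has $\sum_k(\Omega_{jk}+\tilde\Omega_{jk})=0$. Substituting $x_j=(1+\gamma_j)/(1-\gamma_j)$ therefore gives

$$\sum_j\mathsf K_j\,d\log\gamma_j=2\sum_j\Big(\sum_{k\ne j}\frac{\Omega_{jk}}{x_j-x_k}+\sum_k\frac{\tilde\Omega_{jk}}{x_j+x_k}\Big)dx_j+\sum_j\Omega_{jj}\,d\log(x_j^2-1).$$

This form is closed, and the $\Omega_{jj}$ are central. The expressions in brackets are the cyclotomic Gaudin Hamiltonians, which commute [5, 6]. So the system is flat and the $\mathsf K_j$ commute. Since $\sum_j\mathsf K_j=-E$, with $E$ given by (2.4), Lemma 3.1 applies. □

## 4 Quantum observables at the singularity

### 4.1 Velocity domination and asymptotic energy

Fix $y\in I$ and put $t=-\log\rho$, so that the singularity lies at $t=\infty$. Define

$$s_l=\frac{\gamma^l}{1-\gamma^2},\qquad c=\frac{x+x^{-1}}2=1+2s_2,\qquad \sigma=\frac{x-x^{-1}}2=2s_1 .$$

Equations (2.3) give

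$$\partial_t\psi=i\hbar\,\mathsf H\psi,\qquad \mathsf H=-P[c]^2-P[\sigma]^2 .\tag{4.1}$$

The two terms quantize the squared time derivative and the squared spatial gradient of the σ-model field, each scaled by $\rho^2$.

Let $U(t)$ be the evolution from a fixed time $t_0$. Write $\langle\,\cdot\,\rangle$ for expectation values in $\psi(t)$, and put
$$d(t)^2=-\sum_{l\ge1}\langle J[s_l]^2\rangle\ge0 .$$

**Theorem 4.1.** *In every unitary representation, each solution in $\mathcal D$ satisfies*

$$\langle E\rangle(t)+4\int_{t_0}^td(t')^2\,dt'\le\langle E\rangle(t_0),\tag{4.2}$$

$$-\langle P[\sigma]^2\rangle\le4d^2,\qquad 0\le\langle E+P[1]^2\rangle\le8d^2 .\tag{4.3}$$

*In particular, the gradient energy is integrable in $t$ up to the singularity. The operators $U(t)^{-1}E(t)U(t)$ converge in the strong resolvent sense to a self-adjoint operator $E_\infty\ge0$.*

**Proof:** We have $\gamma^l/(1\mp\gamma)=s_l\pm s_{l+1}$. So (2.6) gives
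$$\partial_tE=4\sum_{l\ge1}\big(J[s_l]^2+J[s_{l+1}]^2\big).$$
Since $[\mathsf H,E]=0$, this proves (4.2). The bounds (4.3) follow from $\sigma=2s_1$ and $\gamma^m=s_m-s_{m+2}$.

The nonnegative operators $U^{-1}EU$ have the common core $\mathcal D$ and decrease as forms on it. Their resolvents $(1+U^{-1}EU)^{-1}$ therefore increase and converge strongly. The limit is at most 1 and is injective, so it has the form $(1+E_\infty)^{-1}$. □

As an operator on solutions, $E_\infty$ does not depend on $t_0$. It is a Dirac observable attached to the point $y$ of the singularity.

### 4.2 Kasner velocities

Assume now that at least two of the poles, $w_1$ and $w_2$, are real. Take the right regular representation, so that $\mathcal H=L^2(\mathcal G/H)$. This amounts to leaving the Casimirs unfixed. For $g\in\mathcal G$ let $g_1,g_2\in G$ be its values at $w_1,w_2$.

Choose an Iwasawa decomposition $G=N\exp(\mathfrak a)H$ and write $g_1=n\,e^b\,k$. Let $\delta$ be half the sum of the positive restricted roots, with multiplicities. Put

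$$\Delta=\{\nu\in\mathfrak a:\ |\beta(\nu)|\le1\text{ for all restricted roots }\beta\},\qquad R=\max_{\nu\in\Delta}|\nu| .$$

The polytope $\Delta$ is the union of the Weyl images of the closed fundamental alcove.

**Theorem 4.2.**

*(a) For every state in $\mathcal H$ and every $\varepsilon>0$, the probability at time $t$ that $b/t\notin(1+\varepsilon)\Delta$ tends to zero as $t\to\infty$.*

*(b) The observable $E_\infty$ is bounded, and*

$$\operatorname{spec}E_\infty=\Big[\,|\delta|^2,\ |\delta|^2+\frac{R^2}{4\hbar^2}\Big].\tag{4.4}$$

Part (a) is proved in Appendix A and part (b) in Appendix B.

**Note 4.1.** Classically, $g_1$ evolves by the linear system at $w=w_1$. Since $\gamma(w_1)\to0$, this tends to the equation for the σ-model vielbein. Thus $b/t$ is the Kasner velocity, and $2\hbar(E_\infty-|\delta|^2)^{1/2}$ is the quantum asymptotic speed.

**Note 4.2.** The bound has no exact classical counterpart, since constant residues in $\mathfrak a$ give solutions of any velocity. Some hypothesis on the poles is also needed. For a single simple pole, $\mathsf H$ and $E$ are multiples of the Casimir operator, and $E_\infty$ is unbounded.

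**Corollary 4.1.** *For $n\ge2$ simple real poles and Plancherel-almost every tuple of irreducible representations $(\pi_1,\dots,\pi_n)$, the spectrum of $E_\infty$ on $(\pi_1\otimes\dots\otimes\pi_n)^H$ is contained in the interval (4.4).*

**Proof:** The regular representation of $G^n$ is a direct integral of multiples of these products. The resolvents of $E$ and the Dyson series of Lemma 3.1 act fibrewise. Hence so do the strong limits $U(t)$ and $(1+E_\infty)^{-1}$. The bounds on the latter then hold in almost every fibre. □

### 4.3 Application to dimensionally reduced Einstein gravity

Let $G=SL(2,\mathbb R)$, with tr normalized so that the root has length one. Then $|\delta|^2=1/4$ and $R=1$. By Theorem 4.2, the asymptotic speed
$$2\hbar\sqrt{E_\infty-\tfrac14}$$
has spectrum exactly $[0,1]$, for every $\hbar$. This is the closure of the range that holds classically only for generic solutions at generic points [10].

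The stationary case behaves differently. There $u=\xi$, $v=\bar\xi$, and real $w_j$ give $|x_j|=1$. The Kerr sector of [2, §4.3] has two simple poles, carrying spherical principal series with Casimirs $-(\frac14+\mu_j^2)$.

In this sector $\mathcal H$ has the weight basis $|m,-m\rangle$, $m\in\mathbb Z$, and $\mathcal D$ consists of the rapidly decreasing sequences. In the $j$-th factor, $-\sum_ap_a^2$ acts as $m^2+\frac14+\mu_j^2$. The ladder operators $p_1\pm ip_2$ connect the weights $m$ and $m+1$ with coefficients of modulus $((m+\frac12)^2+\mu_j^2)^{1/2}$.

With a suitable choice of phases, both $(x_1x_2)^{\mp1}\mathsf H_\pm$ therefore equal, up to additive constants, the Jacobi matrix

$$(\mathsf M\psi)_m=a_m\psi_{m+1}+a_{m-1}\psi_{m-1}+\kappa m^2\psi_m,$$

$$a_m=\prod_{j=1,2}\big((m+\tfrac12)^2+\mu_j^2\big)^{1/2},\qquad\kappa=\frac{x_1}{x_2}+\frac{x_2}{x_1}.$$

**Theorem 4.3.** *In the stationary signature, $\mathsf M$ has deficiency indices $(2,2)$ on $\mathcal D$.*

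**Proof:** The numbers $x_j^2=(w_j-\bar\xi)/(w_j-\xi)$ are distinct and unimodular, so $-2<\kappa<2$. Moreover $a_m=m(m+1)+O(1)$. For $\phi_m=m\psi_m$ and large $|m|$, the equation $\mathsf M\psi=\pm i\psi$ becomes

$$(1+O(m^{-2}))\,\phi_{m+1}+(\kappa+O(m^{-2}))\,\phi_m+(1+O(m^{-2}))\,\phi_{m-1}=0 .$$

The limiting transfer matrix has distinct unimodular eigenvalues, and the perturbation is summable. Every solution $\phi$ is therefore bounded. Hence the whole two-dimensional space of solutions $\psi$ lies in $\ell^2(\mathbb Z)$. □

The signature hypothesis in Theorem 3.1 thus cannot be dropped. The Hamiltonian of the Kerr equation in [2] needs additional boundary conditions to be self-adjoint.

## 5 Outlook

We have not constructed a unitary evolution in the stationary signature. By Theorem 4.3 this involves a choice of self-adjoint extensions, which must be compatible with both times.

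In the Lorentzian case it remains to decide whether Corollary 4.1 holds for every tuple of principal series, and to express $E_\infty$ through the quantum monodromies of [2]. All our results concern the isomonodromic sectors in their two-time quantization. The extension to the full phase space and the comparison with canonical quantization are not addressed.

## Appendix A. Bound on the position

In both appendices $t_0\ge1$ is large, $\psi$ is a normalized solution, and $C$ denotes constants independent of $t$. For $f\in\mathcal A$ put $f_j=f(w_j)$. By unitarity and density, we may assume that $\psi(t_0)$ is smooth and compactly supported.

For a bounded real function $F$ with bounded first derivatives, (4.1) gives

$$\frac d{dt}\langle F\rangle=\langle\partial_tF\rangle+2\hbar\sum_Z\mathrm{Im}\,\langle Z\psi,(ZF)\psi\rangle ,\tag{A.1}$$

where $Z$ runs through the vector fields $p_a\otimes c$ and $p_a\otimes\sigma$. Scalar products are antilinear in the first argument.

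We construct a function $\Phi$ that dominates $\rho\|\mathrm{Ad}\,g_1\|$ and show that $\langle\log\Phi\rangle=o(t)$.

### A.1 The function Φ

Let $G$ and $\mathfrak g$ act in the adjoint representation, and use Hilbert-Schmidt norms. Since $\mathfrak g$ has no compact factor, it has a basis of nilpotent elements. Let $\omega$ denote words in this basis. Choose $r\ge1$ such that the words of length $|\omega|\le r$ span all words as matrices. Define

$$F_\omega=\rho^{|\omega|}\,g_1\,\omega\,g_2^{-1},\qquad \Phi=\sum_{|\omega|\le r}|F_\omega|^2\ge1,\qquad \Theta=\frac1\Phi\sum_{1\le|\omega|\le r}|F_\omega|^2 .$$

For a basis element $X$ we have $F_XF_\emptyset^{-1}=\rho\,g_1Xg_1^{-1}$. Also $|F_\emptyset^{-1}|=|F_\emptyset|$, because the transpose of $F_\emptyset$ is $\eta F_\emptyset^{-1}\eta$. Hence $\rho\|\mathrm{Ad}\,g_1\|\le C\Phi$.

The numbers $e^{\pm\beta(b)}$ are eigenvalues of $\mathrm{Ad}(ne^b)$, which has the same norm as $\mathrm{Ad}\,g_1$. Therefore

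$$\max_\beta|\beta(b)|\le t+\log\Phi+C .\tag{A.2}$$

Differentiation gives

$$(X\otimes f)F_\omega=\frac{f_1-f_2}{\rho}\,F_{X\omega}+f_2\,\rho^{|\omega|}g_1[X,\omega]g_2^{-1}.\tag{A.3}$$

Here $[X,\omega]$ is a combination of words of length $|\omega|$, and it vanishes for the empty word. For $|\omega|=r$ one has $|F_{X\omega}|\le C\rho\,\Phi^{1/2}$.

Moreover $s_2(w_j)=O(\rho^2)$ and $s_1(w_j)=\rho/(2(w_j-y))+O(\rho^3)$. It follows that

$$\partial_t\Phi\le0,\qquad|(p_a\otimes c)\log\Phi|\le C(\Theta+\rho),\qquad|(p_a\otimes\sigma)\log\Phi|\le C .\tag{A.4}$$

### A.2 An uncertainty inequality

**Lemma A.1.** $\langle\Theta\rangle\le C(d^{1/2}+\rho^2)$.

**Proof:** Fix a basis element $X$ and a word $\omega$ with $|\omega|<r$ that is nonzero as a matrix. Put
$$Z=X\otimes s_1,\qquad m=\min\big(1,|ZF_\omega|^2/|F_\omega|^2\big).$$
For $f=s_1$, the factor $(f_1-f_2)/\rho$ in (A.3) has a nonzero limit, because $w_1\ne w_2$. Also $|F_\omega|^2\le\Phi$ and $|ZF_\omega|^2\le C\Phi$. Hence
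$$|F_{X\omega}|^2/\Phi\le C(m+\rho^2),$$
and it suffices to bound $\langle m\rangle$.

Along $g(\lambda)=g\exp(\lambda Z)$, the entries of $F_\omega$ are polynomials in $\lambda$ of degree at most $D=2\dim\mathfrak g$, since $X$ is nilpotent. For such a polynomial $p\ne0$, the ratio $|p'/p|$ is at most $D$ divided by the distance from $\lambda$ to the real parts of its zeros. Thus $\int\min(1,|p'/p|^2)\,d\lambda\le4D^2$. Summing over the nonzero entries gives, uniformly in $g$ and $t$,

$$\int_{\mathbb R}m(g(\lambda))\,d\lambda\le C .$$

Invariance of Haar measure gives $\langle m\rangle=\int m(g(\lambda))\,|\psi(g(\lambda))|^2dg$ for every $\lambda$. Replacing $|\psi(g(\lambda))|^2$ by $|\psi(g)|^2$ changes the integral by at most $2|\lambda|\,\|Z\psi\|\le C|\lambda|\,d$.

Averaging over $0\le\lambda\le\Lambda$ gives $\langle m\rangle\le C(\Lambda^{-1}+\Lambda d)$. Minimizing over $\Lambda$ proves the lemma. □

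### A.3 Proof of Theorem 4.2(a)

Apply (A.1) to bounded increasing truncations of $\log\Phi$ with slope at most one, and remove the truncation by monotone convergence.

By (4.2), $\|(p_a\otimes c)\psi\|\le C+2d$. Also $\|(p_a\otimes\sigma)\psi\|\le2d$. With (A.4), $\Theta\le1$ and Lemma A.1 we obtain

$$\langle\log\Phi\rangle(t)\le C+C\int_{t_0}^t\big(d^{1/4}+d+\rho\big)\,dt'\le C\,t^{7/8}.$$

The last step uses Hölder's inequality and $\int d^2<\infty$. Since $\log\Phi\ge0$, Markov's inequality and (A.2) prove the claim. □

## Appendix B. Spectrum of the asymptotic energy

### B.1 Horospherical coordinates

Let $\mathcal G'$ be the kernel of $g\mapsto g_1$. The subgroup $\mathcal S=\mathcal G'N\exp\mathfrak a$ is a section of $\mathcal G/H$, and

$$\mathcal H=L^2\big(\mathcal S,\ e^{-2\delta(b)}dg'\,dn\,db\big).$$

Let $a_k$ be an orthonormal basis of $\mathfrak a$. Let $e$ run through orthonormal bases of the root spaces of the positive roots $\beta$, and put $p_e=(e-\eta e)/\sqrt2$, $q_e=(e+\eta e)/\sqrt2$. The $a_k$ and $p_e$ form an orthonormal basis of $\mathfrak k$.

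On $H$-invariant functions restricted to $\mathcal S$, the corresponding elements of $\mathfrak k\otimes f$ act as the left-invariant vector fields

$$a_k\otimes f,\qquad Z_e[f]=p_e\otimes f+f_1\,q_e\otimes1$$

of $\mathcal S$. On functions of $b$, the first acts as $f_1\,\partial/\partial b_k$ and the second as zero. For $a\in\mathfrak a$,

$$[a\otimes1,Z_e[f]]=\beta(a)\,(q_e\otimes f+f_1\,p_e\otimes1).\tag{B.1}$$

The operators $\Pi_k=-i(\partial/\partial b_k-\delta(a_k))$ are symmetric, and

$$-P[1]^2=\Pi^2+|\delta|^2-\sum_eZ_e[1]^2 .\tag{B.2}$$

Thus $E\ge|\delta|^2$, and so $E_\infty\ge|\delta|^2$. Put $d_0^2=\sum_e\|Z_e[1]\psi\|^2$. By (4.2), both $d_0$ and $\|\Pi\psi\|$ are bounded.

### B.2 Propagation estimates

We use a Morawetz estimate and then Graf's convex function method [15]. Put $z=b/t$ and $V=-2\hbar\Pi$.

Let $\chi:\mathfrak a\to\mathfrak a$ be smooth, with $\chi$, its first two derivatives and $|z||\nabla\chi|$ bounded. For $B=\frac12\sum_k\{\chi_k(z),\Pi_k\}$ one has, as in (A.1),

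$$\frac d{dt}\langle B\rangle=\langle\partial_tB\rangle+2\hbar\sum_Z\mathrm{Im}\,\langle Z\psi,[Z,B]\psi\rangle .$$

Here $Z$ runs through $a_l\otimes f$ and $Z_e[f]$ with $f=c,\sigma$. By (B.1), the commutators are

$$[Z_e[f],B]=i\beta(\chi)\,(q_e\otimes f+f_1p_e\otimes1),\qquad [a_l\otimes f,B]=\frac{f_1}t\Big(\sum_k(\partial_l\chi_k)\Pi_k+O(t^{-1})\Big).$$

Now $(X\otimes c)\psi=(X\otimes1)\psi+O(d)$, $(X\otimes\sigma)\psi=O(d)$ and $(q_e\otimes1)\psi=0$. Also $c_1-1$ and $\sigma_1$ are $O(\rho)$.

In $a_l\otimes1=i\Pi_l+\delta(a_l)$, the constant contributes only $O(t^{-2})$, because $\mathrm{Im}\langle(\partial_l\chi_k)\Pi_k\rangle=O(t^{-1})$. Therefore

$$\begin{aligned}\frac d{dt}\langle B\rangle={}&\frac1t\,\mathrm{Re}\sum_{k,l}\big\langle(\partial_l\chi_k)(V_l-z_l)\psi,\Pi_k\psi\big\rangle+2\hbar\sum_e\big\langle Z_e[1]\psi,\beta(\chi)Z_e[1]\psi\big\rangle\\&+O\big(d_0d+d^2+d/t+\rho+t^{-2}\big).\end{aligned}\tag{B.3}$$

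First take $\chi$ constant, with $\beta(\chi)\ge1$ for all positive roots. The right side of (B.3) is then at least $\hbar d_0^2$ minus an integrable function. Since $\langle B\rangle$ is bounded,
$$\int^\infty d_0^2\,dt<\infty .$$

Next take $\chi=\nabla\zeta$ with $\zeta(z)=(1+|z|^2)^{1/2}$. The Hessian $\zeta''$ is positive definite, and $\nabla(1/\zeta)=-\zeta''z$. Equation (A.1) gives

$$\frac d{dt}\langle1/\zeta\rangle=\frac1t\,\mathrm{Re}\sum_l\big\langle\partial_l(1/\zeta)\,(V_l-z_l)\psi,\psi\big\rangle+O(d/t+\rho).$$

Combining this with (B.3),

$$\frac d{dt}\big\langle1/\zeta-2\hbar B\big\rangle=\frac1t\big\|(\zeta'')^{1/2}(V-z)\psi\big\|^2+\text{an integrable function}.$$

The expectation on the left is bounded, while $\int dt/t$ diverges. Hence there are times $t_n\to\infty$ at which

$$\big\|(\zeta'')^{1/2}(V-z)\psi\big\|+d_0+d\longrightarrow0 .\tag{B.4}$$

### B.3 Upper bound

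Choose a smooth function $0\le\theta\le1$, equal to 1 on $(1+\varepsilon)\Delta$ and supported in $(1+2\varepsilon)\Delta$. Put $\phi_n=\theta(z)\psi(t_n)$. By part (a), $\|\phi_n-\psi(t_n)\|\to0$.

Derivatives of $\theta(b/t)$ are $O(1/t)$, and $\zeta''$ is bounded below on the support of $\theta$. So (4.3), (B.2) and (B.4) give

$$\limsup_n\,\langle\phi_n,E(t_n)\phi_n\rangle\le E_\varepsilon:=|\delta|^2+\frac{(1+2\varepsilon)^2R^2}{4\hbar^2}.$$

Now apply the Cauchy-Schwarz inequality
$$|\langle\psi,\phi_n\rangle|^2\le\langle\psi,(1+E)^{-1}\psi\rangle\,\langle\phi_n,(1+E)\phi_n\rangle$$
at $t=t_n$. In the limit it gives
$$\langle\psi(t_0),(1+E_\infty)^{-1}\psi(t_0)\rangle\ge(1+E_\varepsilon)^{-1}.$$
This holds for a dense set of unit vectors and every $\varepsilon>0$. Hence $E_\infty\le|\delta|^2+R^2/4\hbar^2$.

### B.4 The whole interval occurs

We use Cook's method [14]. Let $\nu\in\mathfrak a$ satisfy $-1<\beta(\nu)<0$ for all positive roots. Take a bump function $\alpha$ supported near $\nu$, and $0\ne\phi\in C_c^\infty(\mathcal G'\times N)$. Define

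$$\tilde\psi(t)=t^{-\dim\mathfrak a/2}\exp\Big(\delta(b)+i\hbar|\delta|^2t-\frac{i|b|^2}{4\hbar t}\Big)\,\alpha(b/t)\,\phi(g',n).$$

Its norm is constant. Direct differentiation gives, in norm,

$$\big(\partial_t-i\hbar(\Pi^2+|\delta|^2)\big)\tilde\psi=O(t^{-2}),\qquad \big(\Pi^2-|z|^2/4\hbar^2\big)\tilde\psi=O(t^{-1}).$$

All remaining terms of $\mathsf H\tilde\psi$ and $E\tilde\psi$ are exponentially small, for the following reasons.

- The field $Z_e[1]=\sqrt2\,e\otimes1$ is $e^{\beta(b)}$ times a fixed vector field on $N$. On the support, $\beta(b)\le-\varepsilon t$ for some $\varepsilon>0$.
- Every other term contains a factor $X\otimes f$ with $f=O(\rho)$. Split it as $f_1X\otimes1+X\otimes(f-f_1)$. The first part has a coefficient $O(\rho)$. The second acts on $g'$ as the field $\mathrm{Ad}_{g_1}X\otimes(f-f_1)$.
- The coefficients of the latter field, and their derivatives along $\mathfrak g\otimes1$, are $O(\rho\|\mathrm{Ad}\,g_1\|)=O(e^{-\varepsilon t})$ on the support. Derivatives of $\tilde\psi$ of order at most two along $\mathfrak g\otimes1$ are bounded, by (B.2) and fact 3 of §3.1 for $G$.

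Thus $(\partial_t-i\hbar\mathsf H)\tilde\psi$ is integrable in norm, and $U(t)^{-1}\tilde\psi(t)$ converges to a nonzero vector $\psi_\infty$.

Put $\lambda=|\delta|^2+|\nu|^2/4\hbar^2$. Given $0<\varepsilon'<1$, a small enough support of $\alpha$ gives $\|(E(t)-\lambda)\tilde\psi\|\le\varepsilon'\|\tilde\psi\|$ for large $t$. Strong resolvent convergence then yields

$$\big\|\min(1,|E_\infty-\lambda|)\,\psi_\infty\big\|\le\varepsilon'\|\psi_\infty\| .$$

So $\lambda$ lies within $\varepsilon'$ of the spectrum for every $\varepsilon'$, and hence belongs to it. The admissible values of $|\nu|$ fill $(0,R)$, and the spectrum is closed. This proves (4.4). □

## References

[1] D. Korotkin, H. Nicolai, *Isomonodromic quantization of dimensionally reduced gravity*, hep-th/9605144.

[2] D. Korotkin, H. Samtleben, *Quantization of coset space σ-models coupled to two-dimensional gravity*, hep-th/9607095.

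[3] H. Nicolai, D. Korotkin, H. Samtleben, *Integrable classical and quantum gravity*, hep-th/9612065.

[4] N. Reshetikhin, *The Knizhnik-Zamolodchikov system as a deformation of the isomonodromy problem*, Lett. Math. Phys. 26 (1992) 167.

[5] T. Skrypnyk, *Integrable quantum spin chains, non-skew symmetric r-matrices and quasigraded Lie algebras*, J. Geom. Phys. 57 (2006) 53.

[6] B. Vicedo, C. Young, *Cyclotomic Gaudin models: construction and Bethe ansatz*, arXiv:1409.6937; *Cyclotomic Gaudin models with irregular singularities*, arXiv:1611.09059.

[7] J. Teschner, *On the conformal bootstrap for SL(2,R)-WZNW models*, hep-th/9705214.

[8] P. Etingof, E. Frenkel, D. Kazhdan, *Analytic Langlands correspondence for PGL(2) on P¹ with parabolic structures over local fields*, arXiv:2106.05243.

[9] D. Gaiotto, J. Teschner, *Quantum analytic Langlands correspondence*, arXiv:2402.00494.

[10] H. Ringström, *Existence of an asymptotic velocity and implications for the asymptotic behavior in the direction of the singularity in T³-Gowdy*, Comm. Pure Appl. Math. 59 (2006) 977; *Strong cosmic censorship in T³-Gowdy spacetimes*, Ann. Math. 170 (2009) 1181.

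[11] M. Niedermaier, M. Sedighi Jafari, *Asymptotic velocity domination in quantized polarized Gowdy cosmologies*, arXiv:2509.13162.

[12] A. Kleinschmidt, M. Koehn, H. Nicolai, *Supersymmetric quantum cosmological billiards*, arXiv:0907.3048.

[13] E. Nelson, *Analytic vectors*, Ann. Math. 70 (1959) 572; E. Nelson, W. F. Stinespring, *Representation of elliptic operators in an enveloping algebra*, Amer. J. Math. 81 (1959) 547.

[14] M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I–III, Academic Press.

[15] G. M. Graf, *Asymptotic completeness for N-body short-range quantum systems: a new proof*, Commun. Math. Phys. 132 (1990) 73.
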